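\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}

\begin{document}

\title{\LARGE\sc Two-Dimensional Elimination by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Hong, Simis and
Vasconcelos that Sylvester forms generate the defining ideal of the
Rees algebra of three binary forms of degree at most $5$. The proof
sets one variable equal to zero and counts dimensions of vector
spaces. It works over any field and needs no hypothesis of
genericity or birationality. The same count applies in every degree
when there is a syzygy of degree one or two.
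\end{abstract}

\section{Introduction}

Let $k$ be a field and let $f_1,f_2,f_3\in R=k[s,t]$ be linearly
independent forms of degree $d$ without a common factor. The Rees
algebra of $I=(f_1,f_2,f_3)$ has a presentation
\[ 0\rar M\lar S=R[x,y,z]\lar R[IT]\rar 0,\qquad
(x,y,z)\mapsto (f_1T,f_2T,f_3T).\]
A basis of the syzygies of $I$ supplies two elements $f,g\in M$.
They are linear in $x,y,z$, and their degrees $\mu\leq\nu$ in $s,t$
add up to $d$. Further elements of $M$ are obtained from these as
determinants, called Sylvester forms. Such forms are easy to write
down, and the problem is to know when one has enough of them.

In response to questions of Cox (see \cite{Cox}), Hong, Simis and
Vasconcelos showed that for $d\leq 5$ explicit lists of Sylvester
forms generate $M$ (\cite[Section 4]{HSV}). This is the theorem we
reprove. Their argument resolves a generic model of each list with
{\em Macaulay2} and then specializes the resolution. Proofs that do
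not use a computer, and that reach higher degrees, have since been
found along three lines.

\begin{itemize}
\item[{\rm (i)}] Cox, Hoffman and Wang settled the case $\mu=1$ with
local cohomology (\cite{CHW}). For $\mu=2$, Bus\'e (\cite{Buse}) and
Kustin, Polini and Ulrich (\cite{KPU2}) use Jouanolou's duality and
Morley forms, together with Buchsbaum--Rim complexes or kernels of
Toeplitz matrices.

\item[{\rm (ii)}] Cortadellas Ben\'itez and D'Andrea gave elementary
proofs for $\mu=1$ (\cite{CD1}), and for birational parametrizations
with $\mu=2$ and a point of multiplicity greater than two
(\cite{CD2}). They rewrite an arbitrary element of $M$ by means of
resultants and the inverse of the parametrization. For the other
curves with $\mu=2$ they rely on \cite{Buse}.

\item[{\rm (iii)}] Kustin, Polini and Ulrich (\cite{KPU1}) and Madsen
(\cite{Madsen}) pass from $S/(f)$ to the coordinate ring of a
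rational normal scroll. The equations are found there as generators
of a divisorial ideal, which is then contracted.
\end{itemize}

Our proof rests on the fact that $I^j$ contains all forms of large
degree. This gives the dimension of the piece of $S/M$ of bidegree
$(n,j)$ for $n\gg0$. Filtering that piece by the powers of $t$
expresses its dimension as a sum, with contributions from all the
lower degrees in $s,t$. A list of equations bounds each term of the
sum from above. If the bounds add up to the known total, then each of
them is attained and the list is complete. No resolution of the Rees
algebra, duality, scroll or inverse map is needed.

Section~\ref{prelim} records what Cramer's rule says about Sylvester
forms, and Section~\ref{count} proves the counting criterion.
Section~\ref{equations} checks it for the following lists, which
cover every $I$ with $d\leq5$.
\begin{center}
\begin{tabular}{lll}
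$(\mu,\nu)$ & generators of $M$ & \\ \hline
$(2,2)$ & $f,g,h_1,h_2,F$, or $f,g$ and a quadric &
Proposition~\ref{p22}\\
$(1,\nu)$ & $f,g,h_1,\ldots,h_\nu$ & Proposition~\ref{p1}\\
$(2,3)$, $f=s^2x+sty+t^2z$ & $f,g,h_1,h_2,c_1,c_2,c_3,F$ &
Proposition~\ref{p23}\\
$(2,3)$, $f\in R[x,y]$ & $f,g,h_1,h_2,F$ & Proposition~\ref{p23ax}
\end{tabular}
\end{center}
These four propositions contain the theorem of \cite{HSV}, with the
same generators. They also cover the two degenerate situations (the
quadric, and the last row) that are excluded by the assumptions made
there. We end by running the count for $\mu=2$ in any degree. The
free resolutions and the Chern number criterion of \cite{HSV} are not
discussed.

All these generators are known; our contribution is the proof.
Certifying generators by a Hilbert function and reducing modulo the
last variable are familiar devices from the theory of Gr\"obner bases
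(\cite{Traverso}, \cite{BS}). Our count is the analogue for $I^j$ of
the equality $\mu+\nu=d$ (\cite{CSC}). Hilbert functions of Artinian
modules are applied to Rees equations in \cite{HSV2}. The
observation that, modulo $f$, taking a Sylvester form is
multiplication by a fixed fraction underlies \cite{Madsen}.

\section{Preliminaries on syzygies and determinants}\label{prelim}

Put $A=k[x,y,z]$. A form of $S$ has bidegree $(i,j)$ if it has degree
$i$ in $s,t$ and degree $j$ in $x,y,z$. For a bihomogeneous ideal $L$
we write $L_i$ for the $A$-module $\bigoplus_jL_{i,j}$. The ideal $M$
is bihomogeneous and prime, and $M\cap R=0$.

The {\em leading coefficient} of $G\in S_i$ is the coefficient of
$s^i$,
\[ G^\circ=G(1,0,x,y,z)\in A.\]
The sets $L_i^\circ=\{G^\circ : G\in L_i\}$ are ideals of $A$. They
increase with $i$, since $(sG)^\circ=G^\circ$.

\subsection*{The syzygies and the implicit equation}

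By the Hilbert--Burch theorem (\cite[Theorem 1.4.17]{BH}), the
syzygies of $f_1,f_2,f_3$ are freely generated by the columns of a
$3\times2$ matrix $\varphi$. The columns have degrees
$1\leq\mu\leq\nu$ with $\mu+\nu=d$, and the signed maximal minors are
$f_1,f_2,f_3$ up to a nonzero scalar. We set
$[f\;\;g]=[x\;\;y\;\;z]\,\varphi$.

The minors have no common factor, so neither do the entries of the
first column. Hence {\em $f$ is irreducible}. The minors do not all
vanish at $(1,0)$, so {\em the linear forms $f^\circ,g^\circ$ are
independent}. In particular $g\neq0$ in the domain $S/(f)$.

We also recall the degree formula.

\begin{Lemma}\label{degree}
$M_0=M\cap A$ is generated by an irreducible form $E$, whose degree
divides $d$ and is at least $2$.
\end{Lemma}

\demo Since $I$ is $(s,t)$-primary, $\bigoplus_jR_{dj}$ is a finite
module over $k[f_1,f_2,f_3]\simeq A/M_0$. So the prime $M_0$ has
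height one, say $M_0=(E)$. The multiplicity $d$ of this module is its
rank times $\deg E$. Finally, $\deg E\neq1$ because the $f_i$ are
independent. \QED

\subsection*{Sylvester forms modulo $f$}

Let $a,b\in R$ be nonzero forms, and let $G=aG'+bG''$ and
$H=aH'+bH''$ be bihomogeneous decompositions in $S$. The associated
Sylvester form is
\[ h=\det(G,H)_{(a,b)}=G'H''-G''H'.\]
Unless a decomposition is specified, any choice may be used. We have
\begin{equation}\label{cramer}
ah=H''G-G''H,\qquad bh=G'H-H'G,
\end{equation}
so $h\in M$ whenever $G,H\in M$. Two instances will recur.

\medskip

$\bullet$ Suppose that $f=ax+by$ with $a,b\in R$. For a form
$H\in(a,b)S$ put $\Delta H=\det(f,H)_{(a,b)}$; up to notation this is
the operator $\mathcal{D}_T$ of \cite{CD2}. It changes the bidegree
by $(-\mu,1)$. By (\ref{cramer}), $a\Delta H\equiv-yH$ and
$b\Delta H\equiv xH$ modulo $f$. As $f^\circ$ cannot divide both $x$
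and $y$,
\begin{equation}\label{axial}
f^\circ\nmid H^\circ\quad\Longrightarrow\quad
f^\circ\nmid(\Delta H)^\circ .
\end{equation}

$\bullet$ Suppose that $\mu=2$ and write
$f=s^2\alpha+st\beta+t^2\gamma$, with $\alpha,\beta,\gamma$ linear
forms of $A$. Here $\alpha\gamma\neq0$, since $f$ is irreducible. For
a form $H\in(s,t)^2S$ put
\[ D_1H=\det(f,H)_{(s^2,t)},\qquad D_2H=\det(f,H)_{(s,t^2)}.\]
Both operations change the bidegree by $(-1,1)$. By (\ref{cramer}),
in the field of fractions of $S/(f)$ we have
\begin{equation}\label{uv}
D_1H=uH,\qquad D_2H=vH,\qquad\mbox{where } u=\alpha/t,\quad
v=-\gamma/s.
\end{equation}
{\em The elements $u,v$ are linearly independent over $A$.} Indeed,
if $pu+qv=0$ with $p,q\in A$, then $f$ divides $p\alpha s-q\gamma t$.
This polynomial is linear in $s,t$, so it is zero, and $p=q=0$.

\section{A numerical test for a set of equations}\label{count}

\begin{Theorem}\label{test}
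Let $L\subset M$ be a bihomogeneous ideal containing $f$ and $g$. Put
\[ \sigma(j)=\dim_k(S/L)_{\mu-1,j}+
\sum_{i=\mu}^{\nu-1}\dim_k(A/L_i^\circ)_j .\]
If $\sigma(j)\leq dj+\nu$ for all $j\geq1$, then $L_i=M_i$ for all
$i\geq\mu-1$. In particular, $M=L$ if $\mu=1$, and $M=L+(E)$ if
$\mu=2$.
\end{Theorem}

\demo Since $M\cap R=0$, we may work in a fixed degree $j\geq1$. As
$t$ is regular on $S/M$, taking leading coefficients gives exact
sequences
\[ 0\rar(S/M)_{i-1,j}\stackrel{t}{\lar}(S/M)_{i,j}\lar
(A/M_i^\circ)_j\rar0 .\]
For $n\gg0$ we have $(S/M)_{n,j}\simeq(I^j)_{n+dj}=R_{n+dj}$. For
$i\geq\nu$ the ideal $L_i^\circ$ contains $f^\circ$ and $g^\circ$, so
$\dim_k(A/L_i^\circ)_j\leq1$. Therefore
\begin{eqnarray*}
n+dj+1&=&\dim_k(S/M)_{\mu-1,j}+\sum_{i=\mu}^n\dim_k(A/M_i^\circ)_j\\
&\leq&\dim_k(S/L)_{\mu-1,j}+\sum_{i=\mu}^n\dim_k(A/L_i^\circ)_j\\
&\leq&(dj+\nu)+(n-\nu+1).
\end{eqnarray*}
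The two ends agree, so the first inequality is an equality term by
term. Thus $L_{\mu-1}=M_{\mu-1}$, and $L_i^\circ=M_i^\circ$ for all
$i\geq\mu$. An element of $M_i$, with $i\geq\mu$, then differs from
some element of $L_i$ by a multiple of $t$. This gives
$M_i=L_i+tM_{i-1}$, and induction on $i$ ends the proof. \QED

\bigskip

Two Hilbert functions are used to evaluate $\sigma$. If $Q\in A$ is a
form of degree $c$ that is not divisible by $f^\circ$, then
\[ \dim_k(A/(f^\circ,Q))_j=\min(c,j+1).\]
A plane curve of degree $e\geq2$ has Hilbert function
\[ P_e(j)=\dim_kA_j-\dim_kA_{j-e}=\sum_{c=0}^{e-1}\max(j+1-c,0).\]
For instance, $P_2(j)=2j+1$ and $P_3(j)=3j$ for $j\geq1$. Pairing the
terms with the same $c$ gives
\begin{equation}\label{sum}
P_e(j)+\sum_{c=2}^{e-1}\min(c,j+1)=e(j+1)-1.
\end{equation}
Note also that $S_1=As\oplus At$. So if $L$ contains forms of
bidegrees $(1,e)$ and $(1,e')$ that are independent over $A$, then
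\begin{equation}\label{pair}
\dim_k(S/L)_{1,j}\leq P_e(j)+P_{e'}(j).
\end{equation}

\section{The equations of three binary forms}\label{equations}

If $d\leq5$, then either $\mu=1$ or $(\mu,\nu)$ is $(2,2)$ or
$(2,3)$. In each case we list the forms and then apply
Theorem~\ref{test}.

\subsection{Forms of degree at most $4$}

\subsection*{Two quadratic syzygies}

Let $\mu=\nu=2$. Denote by $m_{12},m_{13},m_{23}$ the maximal minors
of the $2\times3$ matrix of coefficients of $f,g$ with respect to
$s^2,st,t^2$. The forms are
\begin{itemize}
\item $h_1=D_1g=sm_{12}+tm_{13}$ and $h_2=D_2g=sm_{13}+tm_{23}$, of
bidegree $(1,2)$;
\item $F=\det(h_1,h_2)_{(s,t)}=m_{12}m_{23}-m_{13}^2$, of bidegree
$(0,4)$.
\end{itemize}

\begin{Proposition}\label{p22}
If the three minors have no common factor, in particular if they
generate an ideal of codimension two, then $M=(f,g,h_1,h_2,F)$.
Otherwise $E$ is a quadric, the minors are scalar multiples of $E$,
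not all zero, and $M=(f,g,E)$.
\end{Proposition}

\demo Let $L=(f,g,h_1,h_2)$. Modulo $f$ the forms $h_1,h_2$ are
$ug,vg$, so they are independent over $A$. Hence $F\neq0$, and
(\ref{pair}) gives
\[ \sigma(j)\leq2P_2(j)=4j+2.\]
By Theorem~\ref{test}, $M=L+(E)$ and $M_1=Ah_1+Ah_2$.

By Lemma~\ref{degree}, $E$ has degree $4$ or $2$. In the first case
$F$ is a scalar multiple of $E$. It is then irreducible, so the
minors have no common factor. In the second case $sE,tE$ and
$h_1,h_2$ are two bases of $M_{1,2}$, which gives the other
alternative. \QED

\subsection*{A linear syzygy}

Let $\mu=1$. Here the degree $d=\nu+1$ may be arbitrary. The
coefficients of $s$ and $t$ in the irreducible form $f$ are
independent, so after a linear change of $x,y,z$ we have $f=sx+ty$.
The forms are
\begin{itemize}
\item $h_0=g$ and $h_m=\Delta h_{m-1}=\det(f,h_{m-1})_{(s,t)}$ for
$1\leq m\leq\nu$, of bidegree $(\nu-m,m+1)$.
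\end{itemize}

\begin{Proposition}\label{p1}
$M=(f,g,h_1,\ldots,h_\nu)$. In particular, $h_\nu$ is the implicit
equation.
\end{Proposition}

\demo Let $L$ be the ideal on the right. By (\ref{axial}), no
$h_m^\circ$ is divisible by $f^\circ$. So $L_0$ contains the nonzero
form $h_\nu$ of degree $d$. For $1\leq i\leq\nu-1$, the ideal
$L_i^\circ$ contains $f^\circ$ and the form $h_{\nu-i}^\circ$ of
degree $d-i$. By (\ref{sum}),
\[ \sigma(j)\leq P_d(j)+\sum_{c=2}^{d-1}\min(c,j+1)=dj+\nu,\]
and Theorem~\ref{test} applies. \QED

\subsection{Quintics and higher degrees}

It remains to treat $(\mu,\nu)=(2,3)$. Now $\deg E=5$ by
Lemma~\ref{degree}, so every nonzero quintic in $M_0$ generates
$M_0$. There are two cases, according to whether the coefficients
$\alpha,\beta,\gamma$ of $f$ are linearly independent.

\subsection*{Independent coefficients}

Taking $\alpha,\beta,\gamma$ as coordinates, we have
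$f=s^2x+sty+t^2z$. The forms are
\begin{itemize}
\item $h_1=D_1g$ and $h_2=D_2g$, of bidegree $(2,2)$;
\item $c_1=D_1h_1$, $c_2=D_2h_1$ and $c_3=D_2h_2$, of bidegree
$(1,3)$ (the last is called $c_4$ in \cite{HSV});
\item the determinant $F$ of the coefficients of $f,h_1,h_2$ with
respect to $s^2,st,t^2$. It has bidegree $(0,5)$ and lies in $M$ by
Cramer's rule.
\end{itemize}

\begin{Proposition}\label{p23}
$M=(f,g,h_1,h_2,c_1,c_2,c_3,F)$.
\end{Proposition}

\demo Let $L$ be the ideal on the right. Modulo $f$ the forms
$h_1,h_2$ are $ug,vg$, so $f,h_1,h_2$ are independent over $A$. Hence
$F\neq0$ and $E\in L$. It suffices to show that $\sigma(j)\leq5j+3$.

By (\ref{cramer}), $h_1^\circ\equiv-yg^\circ$ and
$h_2^\circ\equiv-zg^\circ$ modulo $f^\circ=x$. So $L_2^\circ$
contains $(x,yg^\circ,zg^\circ)$, which agrees with $(x,g^\circ)$ in
degrees at least $2$. Thus $\dim_k(A/L_2^\circ)_j$ is at most $2$ for
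$j=1$ and at most $1$ for $j\geq2$.

Modulo $f$ the forms $c_1,c_2,c_3$ are $u^2g,uvg,v^2g$, with $u=x/t$
and $v=-z/s$. A relation $pc_1+qc_2+rc_3=0$ over $A$ therefore gives
\[ px^2s^2-qxz\,st+rz^2t^2=w\,(xs^2+yst+zt^2)\]
for some $w\in A$. Comparing coefficients, we see that $xz$ divides
$w$ and that $(p,q,r)$ is an $A$-multiple of $(z,-y,x)$. For $j\geq2$
it follows that
\[ \dim_kL_{1,j}\geq3\dim_kA_{j-3}-\dim_kA_{j-4}=j(j-2),\]
and so $\sigma(j)\leq(j+1)(j+2)-j(j-2)+1=5j+3$. Finally,
$\sigma(1)\leq6+2=8$. \QED

\subsection*{Dependent coefficients}

In suitable coordinates $f=ax+by$, where $a,b\in R$ are coprime
quadrics. The cubics $sa,ta,sb,tb$ are then independent, so
$(s,t)^3\subset(a,b)$. The forms are
\begin{itemize}
\item $h_1=\Delta g$, of bidegree $(1,2)$;
\item $h_2=\det(f,h_1)_{(s,t)}$, computed from
$f=s(s\alpha)+t(s\beta+t\gamma)$, of bidegree $(1,3)$;
\item $F=\det(h_1,h_2)_{(s,t)}$, of bidegree $(0,5)$.
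\end{itemize}

\begin{Proposition}\label{p23ax}
$M=(f,g,h_1,h_2,F)$.
\end{Proposition}

\demo Let $L$ be the ideal on the right. By (\ref{axial}), $f^\circ$
does not divide the quadric $h_1^\circ$. Hence
$\dim_k(A/L_2^\circ)_j\leq2$, and $f\nmid h_1$.

By (\ref{cramer}), $th_2\equiv s\alpha h_1$ modulo $f$. If
$ph_1+qh_2=0$ with $p,q\in A$, then $f$ divides $pt+q\alpha s$, which
forces $p=q=0$. Thus $h_1,h_2$ are independent over $A$. It follows
that $F\neq0$, so $E\in L$, and (\ref{pair}) gives
\[ \sigma(j)\leq P_2(j)+P_3(j)+2=5j+3.\]
Theorem~\ref{test} applies. \QED

\bigskip

This completes the proof of the theorem for $d\leq5$.

\subsection*{A quadratic syzygy in any degree}

The last two counts extend to $\mu=2$ and any $\nu\geq2$, the setting
of \cite{Buse}, \cite{CD2} and \cite[Section 5]{KPU2}; see also
\cite{Madsen}. Let $L$ be generated by $f$ and the following forms.
\begin{itemize}
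\item If $f=s^2x+sty+t^2z$, take $D_1^mD_2^ng$ for $m,n\geq0$ and
$m+n\leq\nu-1$.
\item If $f=ax+by$, take $h_m=\Delta^mg$ for
$0\leq m\leq\rho=\lfloor(\nu-1)/2\rfloor$. For even $\nu$ add
$D_1h_\rho$ and $D_2h_\rho$. For odd $\nu$ add
$\det(f,h_\rho)_{(s,t)}$, with $f$ decomposed as above.
\end{itemize}

\begin{Proposition}
In both cases $M=L+(E)$.
\end{Proposition}

\demo In the first case
$(D_1^mD_2^ng)^\circ\equiv\pm y^mz^ng^\circ$ modulo $x$. So for
$2\leq i\leq\nu-1$ the ideal $L_i^\circ$ contains $x$ and
$g^\circ(y,z)^{\nu-i}$. Hence $\dim_k(A/L_i^\circ)_j$ is at most
$j+1$ if $j\leq\nu-i$, and at most $1$ otherwise.

By (\ref{uv}), a relation over $A$ among the $\nu$ forms with
$m+n=\nu-1$ is a form of degree $\nu-1$ in $A[U,V]$ that vanishes at
$(u,v)$. The primitive form $zU^2-yUV+xV^2$ vanishes there, and no
nonzero linear form does. By Gauss's lemma it divides every relation.
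For $j\geq\nu-1$ we get
\[ \dim_kL_{1,j}\geq\nu\dim_kA_{j-\nu}-(\nu-2)\dim_kA_{j-\nu-1}
=j(j-\nu+1).\]
Therefore, for all $j\geq1$,
\begin{eqnarray*}
\sigma(j)&\leq&(j+1)(j+2)-j\max(j-\nu+1,0)\\
&&{}+(\nu-2)+j\max(\nu-1-j,0)\;=\;dj+\nu.
\end{eqnarray*}

In the second case put $e=\lfloor d/2\rfloor$ and
$e'=\lceil d/2\rceil$. By (\ref{axial}), no $h_m^\circ$ is divisible
by $f^\circ$. The last two forms in the list have bidegrees $(1,e)$
and $(1,e')$. They are independent over $A$, by the argument of
Proposition~\ref{p22} for even $\nu$ and that of
Proposition~\ref{p23ax} for odd $\nu$.

For $2\leq i\leq\nu-1$, the ideal $L_i^\circ$ contains $f^\circ$ and
$h_m^\circ$, where $m=\lceil(\nu-i)/2\rceil$. As $i$ decreases, the
degrees $m+1$ of these forms are $2,2,3,3,\ldots$, and together they
make up the two lists $2,\ldots,e-1$ and $2,\ldots,e'-1$. By
(\ref{pair}) and two applications of (\ref{sum}),
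\[ \sigma(j)\leq e(j+1)-1+e'(j+1)-1=dj+\nu.\]
In both cases Theorem~\ref{test} gives the assertion. \QED

\begin{thebibliography}{99}

\bibitem{BS} D. Bayer and M. Stillman, A criterion for detecting
$m$-regularity, Invent. Math. {\bf 87} (1987), 1--11.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen--Macaulay Rings},
Cambridge University Press, 1993.

\bibitem{Buse} L. Bus\'e, On the equations of the moving curve ideal
of a rational algebraic plane curve, J. Algebra {\bf 321} (2009),
2317--2344.

\bibitem{CD1} T. Cortadellas Ben\'itez and C. D'Andrea, Minimal
generators of the defining ideal of the Rees algebra associated to
monoid parametrizations, Comput. Aided Geom. Design {\bf 27} (2010),
461--473; arXiv:0907.4669.

\bibitem{CD2} T. Cortadellas Ben\'itez and C. D'Andrea, Minimal
generators of the defining ideal of the Rees algebra associated to a
rational plane parametrization with $\mu=2$, Canad. J. Math. {\bf 66}
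(2014), 1225--1249; arXiv:1301.6286.

\bibitem{Cox} D. Cox, The moving curve ideal and the Rees algebra,
Theoret. Comput. Sci. {\bf 392} (2008), 23--36.

\bibitem{CHW} D. Cox, J. W. Hoffman and H. Wang, Syzygies and the
Rees algebra, J. Pure Appl. Algebra {\bf 212} (2008), 1787--1796.

\bibitem{CSC} D. Cox, T. Sederberg and F. Chen, The moving line ideal
basis of planar rational curves, Comput. Aided Geom. Design {\bf 15}
(1998), 803--827.

\bibitem{HSV} J. Hong, A. Simis and W. V. Vasconcelos, On the
homology of two-dimensional elimination, J. Symbolic Comput. {\bf 43}
(2008), 275--292; arXiv:0704.0608.

\bibitem{HSV2} J. Hong, A. Simis and W. V. Vasconcelos, The equations
of almost complete intersections, Bull. Braz. Math. Soc. {\bf 43}
(2012), 171--199; arXiv:0906.1591.

\bibitem{KPU1} A. Kustin, C. Polini and B. Ulrich, Rational normal
scrolls and the defining equations of Rees algebras, J. Reine Angew.
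Math. {\bf 650} (2011), 23--65; arXiv:0812.4963.

\bibitem{KPU2} A. Kustin, C. Polini and B. Ulrich, The bi-graded
structure of symmetric algebras with applications to Rees rings,
J. Algebra {\bf 469} (2017), 188--250; arXiv:1301.7106.

\bibitem{Madsen} J. Madsen, Equations of Rees algebras of ideals in
two variables, arXiv:1511.04073.

\bibitem{Traverso} C. Traverso, Hilbert functions and the Buchberger
algorithm, J. Symbolic Comput. {\bf 22} (1996), 355--376.

\end{thebibliography}

\end{document}
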